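\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\biboptions{sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\begin{frontmatter}

\title{Almost diameter-Ramsey sets that are not diameter-Ramsey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frankl, Pach, Reiher and R\"odl asked whether every almost diameter-Ramsey set is diameter-Ramsey. We show that the answer is no in every dimension $d\ge2$. Let $d_P(r)$ be the infimum of the diameters of the finite sets whose $r$-colorings all contain a monochromatic copy of $P$. Our main tool is the formula
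\[
\sup_r d_P(r)=\max\{\diam(P),\sqrt2\,\rho\},
\]
which we prove for every spherical set $P$ of circumradius $\rho$ that consists of between $d+1$ and $2d$ points in general position in $\R^d$. This covers all cyclic quadrilaterals. The proof involves an analogue of Mao's nonnegative deficit decompositions for affinely dependent sets. When $\diam(P)=\sqrt2\,\rho$, a coloring of Rado type shows that $P$ can be diameter-Ramsey only if it is covered by two parallel hyperplanes. The four points of a circle at angles $0^\circ,30^\circ,45^\circ,90^\circ$ form a counterexample.
\end{abstract}

\end{frontmatter}

\section{Introduction}

\noindent Euclidean Ramsey theory, which began with the work of Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS}, studies the finite configurations that appear monochromatically in every finite coloring of a space of high dimension. Such configurations are called \emph{Ramsey}. They are always spherical \cite{EGMRSS}, and they have recently been classified by an algebraic condition \cite{OpenAI}. This paper concerns the size of the sets that witness the Ramsey property.

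Let $[n]:=\{1,\dots,n\}$. For finite Euclidean sets $R$ and $P$, the notation $R\to(P)_r$ means that each $r$-coloring of $R$ has a color class containing a congruent copy of $P$. Put
\[
d_P(r):=\inf\{\diam(R):R\to(P)_r\}\ \ge\ \diam(P).
\]
The set $P$ is \emph{almost diameter-Ramsey} if $d_P(r)=\diam(P)$ for all $r$. It is \emph{diameter-Ramsey} if, in addition, the infimum is attained for all $r$.

The circumcenter and the circumradius $\rho$ of a spherical set are always taken in its affine span. A set of at least $d+1$ points in $\R^d$ is in \emph{general position} if any $d+1$ of its points are affinely independent.

The function $d_P$ and the two diameter properties are due to Frankl, Pach, Reiher and R\"odl \cite{FPRR}. They showed that bricks, non-obtuse triangles and almost regular simplices are diameter-Ramsey. Corsten and Frankl \cite{CF} showed that no set with $\rho>\diam(P)/\sqrt2$ is diameter-Ramsey. Mao found a sufficient condition for simplices in terms of deficits \cite{Mao1}, and proved that triangles with all angles below $135^\circ$ are diameter-Ramsey \cite{Mao2}. The bound $d_P(r)\le2\rho$ follows from a theorem of Matou\v{s}ek and R\"odl \cite{MR} for simplices, and from a theorem of P\'alv\"olgyi \cite{Pal} for sets with a solvable transitive symmetry group. Frankl, Pach, Reiher and R\"odl proposed to classify Ramsey sets by the behavior of $d_P(r)$, and they asked the following \cite[Section~6]{FPRR}.

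\begin{question}\label{q:main}
Is every almost diameter-Ramsey set diameter-Ramsey?
\end{question}

We answer Question~\ref{q:main} in the negative in every dimension $d\ge2$ (Theorem~\ref{thm:main}). To do so, we determine $\sup_r d_P(r)$ for all spherical sets of at most $2d$ points in general position in $\R^d$ (Theorem~\ref{thm:criterion}). These sets are known to be Ramsey by \cite{OpenAI}, but that classification does not address diameters, and our proof does not depend on it.

We work with deficits, as in \cite{Mao1}. There the deficits $D^2-\|p_i-p_j\|^2$, where $D=\diam(P)$, are written as a nonnegative combination of terms given by subsets of $P$. Nonnegativity controls the diameter, and the pigeonhole principle on regular simplices supplies the Ramsey property. For an affinely dependent set, each term has to respect the affine dependences, and indicator functions of subsets usually do not. We use terms given by affine images of $P$ whose points have nonnegative inner products. Up to a small error, the resulting decomposition can be reached from a trivial one by simple exchanges, which we call swaps. Swaps are carried out by the pigeonhole principle on a regular simplex, and the Hales--Jewett theorem absorbs the error exactly.

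Several other ingredients have precedents. From \cite{OpenAI} we take the idea of comparing configurations whose points have the same multisets of coordinates, and of compensating for the unknown number of variable positions in a Hales--Jewett line. Swaps are quadratic moves of the kind used in Markov bases \cite{DS}, and Lemma~\ref{lem:swap} is a Cauchy--Schwarz doubling argument like those in \cite{HHR}. The averaging in Proposition~\ref{prop:decomp} is related to the self-similar vectors of \cite{Mao2} and to the embezzling states of \cite{vDH}. Proposition~\ref{prop:obstruction} combines the radial coloring of \cite{CF} with a coloring in the style of Rado \cite{Rado}, whose work Graham \cite{Graham} applied to a related problem on spheres.

\section{Basic lemmas}

We shall use four known results.
\begin{itemize}
\item \emph{Hales--Jewett} \cite{HJ}. For all $s,r$ there is an $n$ with the following property. For every $r$-coloring of $[s]^n$ there is a word $\lambda\in([s]\cup\{*\})^n$, containing at least one $*$, such that $\lambda(1),\dots,\lambda(s)$ have the same color. Here $\lambda(i)$ is obtained by replacing each $*$ by $i$. We call such words $\lambda$ \emph{lines}.
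\item \emph{Jung} \cite{Jung}. A finite set of diameter $D>0$ lies in a closed ball of radius strictly less than $D/\sqrt2$.
\item \emph{Corsten--Frankl} \cite[Theorem~1.5]{CF}. If $P$ has circumradius $\rho$ and $0<\rho'<\rho$, then there is an $r$ such that every ball of radius $\rho'$, in any dimension, has an $r$-coloring with no monochromatic copy of $P$.
\item \emph{F{\o}lner} \cite{Folner}. If $\Lambda$ is an amenable group, $E\subseteq\Lambda$ is finite and $\varepsilon>0$, then there is a finite nonempty $\Phi\subseteq\Lambda$ with $|\Phi g\mathbin{\triangle}\Phi|\le\varepsilon|\Phi|$ for all $g\in E$. A group with a locally finite normal subgroup and an abelian quotient by that subgroup is amenable.
\end{itemize}

In this section and the next, $P=\{p_1,\dots,p_s\}\subset\R^d$ is in general position and $d+1\le s\le2d$. Let $K$ be a real inner product space. The space of \emph{affine tuples} is
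\[
V:=\{(\varphi(p_1),\dots,\varphi(p_s)):\ \varphi\colon\R^d\to K\text{ affine}\}\subseteq K^s .
\]
By general position, any $d+1$ coordinates of an affine tuple can be prescribed freely, and they determine the tuple.

For $x\in V$, put $\supp x:=\{i:x_i\ne0\}$ and $|x|^2:=\sum_i\|x_i\|^2$. Let $G(x):=L^*L$, where $L$ is the linear part of the affine map defining $x$. There is a constant $C>0$, depending only on $P$, such that
\begin{equation}\label{eq:C}
0\preceq G(x)\preceq C|x|^2\,\Id .
\end{equation}
Indeed, every unit vector $z\in\R^d$ has the form $\sum_i t_ip_i$ with $\sum_i t_i=0$ and $\sum_i t_i^2$ bounded, and then $Lz=\sum_i t_ix_i$.

Let $\mathcal M$ be the rational vector space with basis $\{[x]:x\in V\}$. For $m=\sum_x m(x)[x]\in\mathcal M$, put
\[
\|m\|:=\sum_x|m(x)|\,|x|^2,\qquad G(m):=\sum_x m(x)G(x).
\]
Inequalities between elements of $\mathcal M$ are meant coefficientwise. A \emph{swap} is an element
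\begin{equation}\label{eq:swap}
q=[y+u]+[y+v]-[y]-[y+u+v],
\end{equation}
where $y,u,v\in V$, and $u,v$ are nonzero with disjoint supports. Its four tuples are distinct. Replacing $(y,u)$ by $(y+u,-u)$ shows that $-q$ is also a swap. We write $\mathcal S\subseteq\mathcal M$ for the span of all swaps.

An \emph{array} is a sequence $X=(X(1),\dots,X(N))\in V^N$. Its \emph{type} is $m=\sum_\omega[X(\omega)]$, and its \emph{rows} are the points
\[
X_i:=(X(1)_i,\dots,X(N)_i)\in K^N\qquad(i\in[s]).
\]
The rows satisfy
\begin{equation}\label{eq:dist}
\|X_i-X_j\|^2=\langle p_i-p_j,\ G(m)(p_i-p_j)\rangle .
\end{equation}
The multiset of entries of $X_i$ is determined by $m$. It is unchanged when a swap is added to $m$, because $u_i=0$ or $v_i=0$ in \eqref{eq:swap}.

Given a coloring of $K^N$, call an array \emph{monochromatic} if all its rows have the same color. Let $\alpha(m)$ be the proportion of monochromatic arrays among the arrays of type $m$.

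\begin{lemma}\label{lem:swap}
Fix an $r$-coloring of $K^N$. Let $q$ be the swap \eqref{eq:swap}, let $h$ be a power of two, and let $m$ be the type of an array in $V^N$ with $m(y)\ge2h$ and $m(y+u+v)\ge2h$. Then
\[
\alpha(m+hq)\ge\frac{\alpha(m)^2}{r}-\frac1h .
\]
\end{lemma}

\begin{proof}
Identify $4h$ of the $N$ positions with $\mathbb F_2^k$, where $2^k=4h$. There are $t:=4h-1$ nonzero linear forms on $\mathbb F_2^k$. Regarded as $0/1$ vectors, they are the vertices of a regular simplex. For two such forms $a,b$, possibly equal, define an array by
\[
X^{a,b}(\omega):=y+a(\omega)u+b(\omega)v\qquad(\omega\in\mathbb F_2^k).
\]
Fill the other positions with one fixed array of type $m-2h[y]-2h[y+u+v]$. Then $X^{a,a}$ has type $m$. If $a\ne b$, then $(a(\omega),b(\omega))$ takes each of its four values $h$ times, so $X^{a,b}$ has type $m+hq$. Moreover,
\begin{equation}\label{eq:rows}
X^{a,b}_i=X^{a,a}_i\quad(i\in\supp u),\qquad
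X^{a,b}_i=X^{b,b}_i\quad(i\notin\supp u).
\end{equation}

Apply one uniformly random permutation of the $N$ positions to all these arrays. Each of them becomes uniformly distributed among the arrays of its type. Let $Z_c$ count the forms $a$ for which all rows of the permuted $X^{a,a}$ have color $c$, and put $Z:=\sum_cZ_c$. Thus $\mathbb EZ=\alpha(m)t$. By \eqref{eq:rows}, the number of ordered pairs $a\ne b$ for which the permuted $X^{a,b}$ is monochromatic is at least
\[
\sum_cZ_c(Z_c-1)\ge Z^2/r-Z .
\]
Taking expectations gives
\[
t(t-1)\,\alpha(m+hq)\ge\alpha(m)^2t^2/r-t .
\]
Since $t-1\ge h$, the lemma follows.
\end{proof}

The next lemma identifies the functions that are preserved by swaps.

\begin{lemma}\label{lem:separate}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] Let $F\colon V\to\Q$ be a function whose linear extension to $\mathcal M$ vanishes on $\mathcal S$. Then there are functions $f_i\colon K\to\Q$ such that $F(y)=\sum_if_i(y_i)$ for all $y\in V$.
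\item[\textup{(ii)}] If functions $h_i\colon K\to\Q$ satisfy $h_i(0)=0$ and $\sum_ih_i(y_i)=0$ for all $y\in V$, then every $h_i$ is additive.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c:=s-d-1$. The bound $s\le2d$ gives
\[
c+2\le d+1,\qquad s\ge2c+2 .
\]
For a set $I\subseteq[s]$ of size $c+1$, let $V_I$ consist of the affine tuples supported in $I$. These tuples vanish in $d$ given coordinates. Hence, for $i\in I$ and $a\in K$, there is a unique $u\in V_I$ with $u_i=a$. The spaces $V_I$ generate $V$ as a group, since an affine tuple is determined by its first $d+1$ coordinates and these can be prescribed one at a time.

Call $(I,J)$ an \emph{$i$-pair} if $|I|=|J|=c+1$ and $I\cap J=\{i\}$. Every $(c+1)$-set containing $i$ belongs to an $i$-pair. Write $\Delta_uF(y):=F(y+u)-F(y)$. For an $i$-pair $(I,J)$, tuples $u\in V_I$, $v\in V_J$, and any functions $h_j\colon K\to\Q$, we have
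\begin{equation}\label{eq:second}
\Delta_v\Delta_u\sum_jh_j(y_j)
=h_i(y_i+u_i+v_i)-h_i(y_i+u_i)-h_i(y_i+v_i)+h_i(y_i).
\end{equation}
Taking $y=0$ proves (ii). The proof of (i) has three steps.

\medskip
\noindent\emph{Step 1: first differences.}
Let $u\in V_I$. The hypothesis says that $\Delta_v\Delta_uF=0$ whenever $v$ vanishes on $I$. Hence $\Delta_uF(y)=T((y_i)_{i\in I})$ for some function $T\colon K^I\to\Q$.

Let $i,j\in I$ be distinct. Choose $k\notin I$ and put $H:=I\cup\{k\}$. A tuple supported in $H$ vanishes in $d-1$ given coordinates, so it is freely and uniquely determined by its coordinates $i$ and $j$. Therefore $u=u'+u''$ with $u'\in V_{H\setminus\{i\}}$ and $u''\in V_{H\setminus\{j\}}$, and
\[
\Delta_uF(y)=\Delta_{u'}F(y)+\Delta_{u''}F(y+u').
\]
The first term on the right depends only on the coordinates in $H\setminus\{i\}$, and the second only on those in $H\setminus\{j\}$. The coordinates in $H$ can be prescribed freely, because $|H|\le d+1$. Setting $y_k=0$, we see that $T$ is the sum of a function independent of $y_i$ and a function independent of $y_j$. Thus the increments of $T$ in any one variable do not depend on the other variables. It follows that
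\begin{equation}\label{eq:first}
\Delta_uF(y)=\sum_{i\in I}A_i(y_i)
\end{equation}
for some functions $A_i$, which depend on $u$.

\medskip
\noindent\emph{Step 2: second differences.}
Fix $i$ and $a,b\in K$. For an $i$-pair $(I,J)$, take $u\in V_I$ and $v\in V_J$ with $u_i=a$ and $v_i=b$. By \eqref{eq:first},
\begin{equation}\label{eq:B}
\Delta_v\Delta_uF(y)=A_i(y_i+b)-A_i(y_i).
\end{equation}
This is a function of $y_i$ alone, and it is unchanged if we change $J$ and keep $I$. By symmetry, it is also unchanged if we change $I$ and keep $J$.

The sets $I\setminus\{i\}$ and $J\setminus\{i\}$ are disjoint $c$-subsets of a set with at least $2c+1$ elements, so some element is always unused. By repeatedly moving one element of one set to an unused place, we can pass from any $i$-pair to any other. Hence \eqref{eq:B} defines a function $B(a,b;y_i)$ that does not depend on the $i$-pair. Comparing $(I,J)$ with $(J,I)$ gives $B(a,b;z)=B(b,a;z)$.

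Put $\beta(a,b):=B(a,b;0)$. This function is symmetric, and $\beta(0,b)=0$. The identity $\Delta_{u+u'}F(y)=\Delta_uF(y)+\Delta_{u'}F(y+u)$, for $u,u'\in V_I$, yields
\begin{equation}\label{eq:beta}
B(a,b;z)=\beta(z+a,b)-\beta(z,b).
\end{equation}
The left side is symmetric in $a$ and $b$, so
\[
\beta(a,z)+\beta(a+z,b)=\beta(z,b)+\beta(a,z+b).
\]
Consequently the rule $(a,t)+(b,t'):=(a+b,\ t+t'+\beta(a,b))$ makes $K\times\Q$ an abelian group. Its subgroup $\{0\}\times\Q$ is divisible, and is therefore a direct summand. So there is a homomorphism of the form $a\mapsto(a,f_i(a))$, which means that
\[
\beta(a,b)=f_i(a+b)-f_i(a)-f_i(b).
\]
By \eqref{eq:beta}, we obtain
\[
B(a,b;z)=f_i(z+a+b)-f_i(z+a)-f_i(z+b)+f_i(z).
\]

\medskip
\noindent\emph{Step 3: the remainder.}
Choose such an $f_i$ for every $i$, and put $F'(y):=F(y)-\sum_if_i(y_i)$. The function $F'$ also satisfies the hypothesis of (i). By \eqref{eq:second}, all its second differences \eqref{eq:B} vanish. Hence its functions $A_i$ in \eqref{eq:first} are constant, and $\Delta_uF'$ is constant for every $u\in V_I$.

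The tuples $u$ for which $\Delta_uF'$ is constant form a subgroup, so they make up all of $V$. Thus $F'-F'(0)$ is additive. Since the first $d+1$ coordinates identify $V$ with $K^{d+1}$, this additive function is a sum of functions of $y_1,\dots,y_{d+1}$ separately. Absorbing these functions and the constant $F'(0)$ into the $f_i$ completes the proof.
\end{proof}

\section{A deficit criterion for affinely dependent sets}

We now assume that $P$ is also spherical. Place its circumcenter at the origin, and scale $P$ so that
\begin{equation}\label{eq:normal}
\max\{\diam(P),\sqrt2\,\rho\}=\sqrt2 .
\end{equation}
The points $a_i:=\bigl(p_i,\sqrt{1-\rho^2}\bigr)\in\R^{d+1}$ are then unit vectors. Their inner products are half the deficits relative to $\sqrt2$:
\begin{equation}\label{eq:deficits}
2\langle a_i,a_j\rangle=2-\|p_i-p_j\|^2\ge0 .
\end{equation}

Let $\Sigma:=[s]\times\{0,1,2,\dots\}$. We take $K$ to be the algebraic tensor product spanned by the tensors $\bigotimes_{\sigma\in\Sigma}v_\sigma$, where $v_\sigma\in\R^{d+1}$ and $v_{(i,t)}=a_i$ for all but finitely many $(i,t)$. The inner product is
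\[
\Bigl\langle\bigotimes_\sigma v_\sigma,\ \bigotimes_\sigma v'_\sigma\Bigr\rangle:=\prod_\sigma\langle v_\sigma,v'_\sigma\rangle ,
\]
in which almost all factors equal $1$. Let $W\subset K$ be the set of positive multiples of those tensors whose factors all belong to $\{a_1,\dots,a_s\}$. By \eqref{eq:deficits},
\begin{equation}\label{eq:acute}
\langle z,z'\rangle\ge0\qquad(z,z'\in W).
\end{equation}

The following proposition gives a nonnegative decomposition $\tau$ of the deficits. Up to a small error, it differs by swaps from a combination $\nu$ of constant tuples.

\begin{proposition}\label{prop:decomp}
For every $\varepsilon>0$ there are $\tau,\nu,e\in\mathcal M$ and $\xi\in\mathcal S$ with
\[
\tau=\nu+\xi+e
\]
and with the following properties.
\begin{enumerate}
\item[\textup{(a)}] We have $\tau\ge0$, the tuples occurring in $\tau$ have all their entries in $W$, and
\[
2-\|p_i-p_j\|^2=2\sum_x\tau(x)\langle x_i,x_j\rangle\qquad(i,j\in[s]).
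\]
\item[\textup{(b)}] We have $\nu\ge0$, the tuples occurring in $\nu$ have the form $(z,\dots,z)$ with $z\in W$, and $\sum_x\nu(x)\|x_1\|^2=1$.
\item[\textup{(c)}] We have $\|e\|\le\varepsilon$ and $G(\xi)=\Id$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma$ be Houghton's group \cite{Houghton}. It consists of the permutations $\gamma$ of $\Sigma$ for which there are integers $n_1,\dots,n_s$ with $\gamma(i,t)=(i,t+n_i)$ for all large $t$. It acts on $K$ by moving the factor at $\sigma$ to $\gamma\sigma$. This action is linear and isometric, and it preserves $W$. The kernel of the homomorphism $\gamma\mapsto(n_1,\dots,n_s)$ is the locally finite group of finitary permutations. Hence $\Lambda:=\Gamma\times\Z$ is amenable. Let $\Lambda$ act linearly on $\mathcal M$ by
\[
(\gamma,n)[x]:=4^{-n}\,[(2^n\gamma x_1,\dots,2^n\gamma x_s)] .
\]
This action preserves $\|\cdot\|$, $G$ and $\mathcal S$.

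Let $z^\circ\in W$ be the tensor with factor $a_i$ at every position $(i,t)$, and put $x^\circ:=(z^\circ,\dots,z^\circ)$. Let $x_i^\star$ be obtained from $z^\circ$ by placing $a_i$ at the position $(1,0)$. Then $x^\star:=(x^\star_1,\dots,x^\star_s)$ is an affine tuple, with
\[
\langle x^\star_i,x^\star_j\rangle=\langle a_i,a_j\rangle,\qquad G(x^\star)=\Id .
\]
Each $x_i^\star$ lies in the $\Gamma$-orbit of $z^\circ$. For $i=1$ the two tensors are equal. For $i\ne1$, the permutation
\[
(1,0)\mapsto(i,0),\qquad(1,t+1)\mapsto(1,t),\qquad(i,t)\mapsto(i,t+1)\qquad(t\ge0),
\]
which fixes all other positions, takes $x^\star_i$ to $z^\circ$.

Let $\mathcal U$ be the span of $\mathcal S$ and of all elements $gm-m$ with $g\in\Lambda$ and $m\in\mathcal M$. We claim that
\begin{equation}\label{eq:claim}
[x^\star]-[x^\circ]\in\mathcal U .
\end{equation}
It suffices to show that $F(x^\star)=F(x^\circ)$ for every linear functional $F\colon\mathcal M\to\Q$ that vanishes on $\mathcal U$. Regarded as a function on $V$, such an $F$ satisfies $F(2x)=4F(x)$ and $F(\gamma x)=F(x)$. In particular $F(0)=0$. By Lemma~\ref{lem:separate}(i), we may write $F(x)=\sum_if_i(x_i)$ with $f_i(0)=0$.

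By Lemma~\ref{lem:separate}(ii), the functions $h_i(z):=f_i(2z)-4f_i(z)$ are additive, since $\sum_ih_i(x_i)=0$ on $V$. Replace $f_i$ by $f_i+h_i/2$. This leaves $F$ unchanged and arranges that $f_i(2z)=4f_i(z)$.

Now fix $\gamma\in\Gamma$. By Lemma~\ref{lem:separate}(ii) again, the function $z\mapsto f_i(\gamma z)-f_i(z)$ is additive. Doubling $z$ therefore multiplies it both by $2$ and by $4$, so it is zero. Hence $f_i(x^\star_i)=f_i(z^\circ)$ for every $i$, which proves \eqref{eq:claim}.

We can thus write
\[
[x^\star]=[x^\circ]+\xi_0+\sum_{k=1}^{\ell}(g_km_k-m_k)
\]
with $\xi_0\in\mathcal S$, $g_k\in\Lambda$ and $m_k\in\mathcal M$. For a finite nonempty set $\Phi\subseteq\Lambda$, let $\mathcal A:=|\Phi|^{-1}\sum_{g\in\Phi}g$, and put
\[
\tau:=\mathcal A[x^\star],\quad
\nu:=\mathcal A[x^\circ],\quad
\xi:=\mathcal A\xi_0,\quad
e:=\sum_k\mathcal A(g_km_k-m_k).
\]
Properties (a) and (b) follow from \eqref{eq:deficits} and the definition of the action. Since $G$ is invariant, we have $G(\tau)=\Id$ and $G(\nu)=G(e)=0$, so $G(\xi)=\Id$. Finally,
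\[
\|e\|\le\sum_k\frac{|\Phi g_k\mathbin{\triangle}\Phi|}{|\Phi|}\,\|m_k\| ,
\]
and F{\o}lner's theorem provides a set $\Phi$ for which this is at most $\varepsilon$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $P\subset\R^d$ be a spherical set in general position, with $d+1\le|P|\le2d$ and circumradius $\rho$. Then
\[
\sup_{r\ge1}d_P(r)=\max\{\diam(P),\sqrt2\,\rho\}.
\]
In particular, $P$ is almost diameter-Ramsey if and only if $\rho\le\diam(P)/\sqrt2$.
\end{theorem}

\begin{proof}
Let $0<\rho'<\rho$, and take $r$ from the Corsten--Frankl theorem. By Jung's theorem, no set of diameter at most $\sqrt2\,\rho'$ satisfies $R\to(P)_r$. Hence $\sup_rd_P(r)\ge\sqrt2\,\rho$. As $d_P(r)\ge\diam(P)$, this proves the lower bound.

For the upper bound, assume \eqref{eq:normal} and fix $r$. We must show that $d_P(r)\le\sqrt2$. Take $n$ from the Hales--Jewett theorem for $s$ and $r$. Let $0<\varepsilon\le1/(3nC)$, where $C$ is the constant in \eqref{eq:C}, and take $\tau,\nu,\xi,e$ from Proposition~\ref{prop:decomp}. Since the negative of a swap is a swap, we can write
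\[
\xi=\frac{q_1+\dots+q_L}{M_0},
\]
where $M_0$ is a positive integer and the $q_\ell$ are swaps, possibly with repetitions. Let $\mathcal T$ be the finite set of tuples that occur in these swaps.

\medskip
\noindent\emph{Step 1: a small reserve.}
Let $e^+$ be the positive part of $e$. Choose a rational $\kappa>0$ so small that
\[
\mu_0:=e^++\kappa\sum_{x\in\mathcal T}[x]
\]
satisfies $\|\mu_0\|\le2\varepsilon$. Choose a rational $\theta\in[2C\varepsilon,3C\varepsilon]$, so that $n\theta\le1$. By \eqref{eq:C},
\[
0\preceq\theta\,\Id-G(\mu_0)\preceq\theta\,\Id .
\]
Hence there is a linear map $L_0\colon\R^d\to K$ with $L_0^*L_0=\theta\,\Id-G(\mu_0)$. Put $\mu:=\mu_0+[(L_0p_1,\dots,L_0p_s)]$. Since $\|p_i\|\le1$, we get
\begin{equation}\label{eq:mu}
\mu\ge0,\qquad G(\mu)=\theta\,\Id,\qquad\|\mu\|\le(2+3Cs)\varepsilon .
\end{equation}
For rational $t\in[0,1]$, we have $\nu+t\xi+e^+=(1-t)\nu+t\tau+(e^+-te)\ge0$. Therefore
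\begin{equation}\label{eq:positive}
\nu+\mu+t\xi\ \ge\ \kappa\sum_{x\in\mathcal T}[x].
\end{equation}

\medskip
\noindent\emph{Step 2: the witness.}
Let $b$ be a common denominator of $\theta$ and of all coefficients of $\nu$ and $\mu$, chosen so that $b\kappa\ge L+2$. Let $h$ be a power of two so large that the numbers
\begin{equation}\label{eq:recursion}
\alpha_0:=(s+1)^{-n},\qquad\alpha_{j+1}:=\frac{\alpha_j^2}{r}-\frac1h
\end{equation}
are positive up to and including $\alpha_{bL}$. Put $M:=bM_0h$.

Fix an array $A$ of type $M\nu$ and an array $B$ of type $M\mu$. All rows of $A$ are equal. For $w\in[s]^n$, concatenate rows to form the point
\[
z(w):=(A_1,B_{w_1},\dots,B_{w_n})\in K^N,
\]
where $N$ is the total length. Let $R_0$ consist of all points obtained from the points $z(w)$ by permuting the $N$ entries, and put $R:=M^{-1/2}R_0$. This is a finite set, so it lies in a finite-dimensional Euclidean space.

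Each point of $R_0$ is a sum of two vectors. The first is a permutation of $(A_1,0,\dots,0)$, and has squared norm $M$ by Proposition~\ref{prop:decomp}(b). The second has squared norm at most $nM\|\mu\|$. By \eqref{eq:acute}, any two vectors of the first kind have a nonnegative inner product, so their distance is at most $\sqrt{2M}$. By \eqref{eq:mu},
\begin{equation}\label{eq:diam}
\diam(R)\le\sqrt2+2\sqrt{n(2+3Cs)\varepsilon}.
\end{equation}

\medskip
\noindent\emph{Step 3: a monochromatic array.}
Take an $r$-coloring of $R$. Transfer it to $R_0$ by scaling, and extend it arbitrarily to an $r$-coloring of $K^N$. Put $B^*:=B$. For $j\in[s]$, let $B^j$ be obtained from $B$ by replacing each tuple $x$ by the constant tuple $(x_j,\dots,x_j)$. For a line $\lambda$, the array
\[
X^\lambda:=(A,B^{\lambda_1},\dots,B^{\lambda_n})
\]
has rows $z(\lambda(1)),\dots,z(\lambda(s))$.

For each permutation of the $N$ positions, color $w\in[s]^n$ by the color of the permuted point $z(w)$. The Hales--Jewett theorem gives a line $\lambda$ for which the permuted array $X^\lambda$ is monochromatic. There are fewer than $(s+1)^n$ lines. Hence there is one line $\lambda$ whose array has a type $m_0$ satisfying
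\[
\alpha(m_0)\ge\alpha_0 .
\]
Let $k\in[n]$ be the number of stars in $\lambda$. Constant tuples contribute nothing to $G$, so
\begin{equation}\label{eq:m0}
m_0\ge M(\nu+\mu),\qquad G(m_0)=Mk\theta\,\Id .
\end{equation}

\medskip
\noindent\emph{Step 4: reaching the exact scale.}
A \emph{round} consists of adding $hq_1,\dots,hq_L$ to the current type, in this order. Its total effect is to add $(M/b)\xi$. Starting from $m_0$, perform $b(1-k\theta)$ rounds. This number is an integer between $0$ and $b$.

At the start of each round, the current type has the form $m_0+tM\xi$ with $0\le t\le1$. By \eqref{eq:positive} and \eqref{eq:m0}, every tuple in $\mathcal T$ then has multiplicity at least $\kappa M\ge(L+2)h$. During the round these multiplicities drop by at most $Lh$, and no other multiplicity changes. So Lemma~\ref{lem:swap} applies to each addition. There are at most $bL$ additions in all. By \eqref{eq:recursion}, the final type
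\[
m:=m_0+(1-k\theta)M\xi
\]
satisfies $\alpha(m)>0$. Let $X$ be a monochromatic array of type $m$.

Swaps preserve the multiset of entries in each row. Hence $X_i$ is a permutation of $z(\lambda(i))$, and so $X_i\in R_0$. By \eqref{eq:m0} and Proposition~\ref{prop:decomp}(c),
\[
G(m)=Mk\theta\,\Id+(1-k\theta)M\,\Id=M\,\Id .
\]
By \eqref{eq:dist}, the points $M^{-1/2}X_i$ form a monochromatic congruent copy of $P$ in $R$. Thus $R\to(P)_r$. Since $n$ and $C$ do not depend on $\varepsilon$, letting $\varepsilon\to0$ in \eqref{eq:diam} gives $d_P(r)\le\sqrt2$.
\end{proof}

\begin{remark}\label{rem:subsets}
The criterion of \cite{Mao1} asks for a decomposition
\[
D^2-\|p_i-p_j\|^2=\sum_B\alpha_B\mathbf 1_B(i)\mathbf 1_B(j)\qquad(i\ne j)
\]
with $\alpha_B\ge0$ and a bound on the total mass. This has the form of Proposition~\ref{prop:decomp}(a), with indicator vectors as the tuples. For a simplex, every indicator vector is an affine tuple. For the sets constructed below, the only indicator vectors that are affine tuples are the constant ones.
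\end{remark}

\section{A counterexample family}

We now examine the critical case $\rho=\diam(P)/\sqrt2$. The following necessary condition holds for any number of points, and general position is not needed.

\begin{proposition}\label{prop:obstruction}
Let $P=\{p_1,\dots,p_s\}$ be a spherical set that affinely spans $\R^d$, where $d\ge1$. Suppose that $P$ has circumcenter $o$ and circumradius $\diam(P)/\sqrt2$. If $P$ is diameter-Ramsey, then there is an affine function $\psi\colon\R^d\to\R$ with
\[
\psi(P)=\{0,1\}\qquad\text{and}\qquad\psi(o)\le0 .
\]
In particular, $P$ is covered by two parallel hyperplanes.
\end{proposition}

\begin{proof}
We may assume that $o=0$, that the circumradius is $1$, and that $\diam(P)=\sqrt2$. Suppose that no such function exists. Let $\mathcal C\subseteq[0,1]^s$ be the set of vectors $(\psi(p_1),\dots,\psi(p_s))$, where $\psi$ is affine and
\[
\min_i\psi(p_i)\ge0,\qquad\max_i\psi(p_i)=1,\qquad\psi(0)\le0 .
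\]
Since $\psi(0)$ is a linear function of the values $\psi(p_i)$, the set $\mathcal C$ is compact. It does not contain $(1,\dots,1)$, which arises only from $\psi\equiv1$. By our assumption, it contains no other $0/1$ vector either. Hence there is a $\delta\in(0,1/2]$ such that every vector in $\mathcal C$ has an entry in $[\delta,1-\delta]$. Put $\beta:=1/(1-\delta)$, and choose $r$ with $\beta^{-(r-1)}\le\delta$.

Let $R$ be any finite Euclidean set of diameter $\sqrt2$. By Jung's theorem, we may translate $R$ so that
\[
u(x):=1-\|x\|^2>0\qquad(x\in R).
\]
Give $x$ the color $\lfloor\log_\beta u(x)\rfloor\bmod r$. Suppose that $x,x'$ have the same color and $u(x)\le u(x')$. The two integer parts are either equal or differ by at least $r$, so
\begin{equation}\label{eq:gap}
\frac{u(x)}{u(x')}>1-\delta\qquad\text{or}\qquad\frac{u(x)}{u(x')}<\delta .
\end{equation}

Every copy of $P$ in $R$ has the form $x_i=x_0+Lp_i$, where $L$ is a linear isometric embedding. Since $\|p_i\|=1$, we have $u(x_i)=\psi(p_i)$ for the affine function
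\[
\psi(p):=-\|x_0\|^2-2\langle x_0,Lp\rangle ,
\]
and $\psi(0)\le0$. Thus the vector with entries $u(x_i)/\max_ju(x_j)$ belongs to $\mathcal C$, and one of its entries lies in $[\delta,1-\delta]$. By \eqref{eq:gap}, the copy is not monochromatic. So no set $R$ of diameter $\diam(P)$ satisfies $R\to(P)_r$.
\end{proof}

It remains to find critical sets that fail this condition.

\begin{proposition}\label{prop:family}
Let $d\ge2$ and $s\ge d+2$. There is a set $P$ of $s$ points in general position on the unit sphere of $\R^d$ such that $\diam(P)=\sqrt2$ and no affine function maps $P$ onto $\{0,1\}$.
\end{proposition}

\begin{proof}
Let $p_1,p_2$ be orthogonal unit vectors. Let $U$ be the open spherical cap of angular radius $45^\circ$ centered at $(p_1+p_2)/\sqrt2$. A point of $U$ makes an angle less than $90^\circ$ with $p_1$, with $p_2$, and with every other point of $U$. So any choice of $p_3,\dots,p_s\in U$ gives a set of diameter $\sqrt2$.

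Since $d\ge2$, finitely many hyperplanes cannot cover $U$. We may therefore choose the points one at a time, keeping each outside the affine span of any $d$ or fewer earlier points. This gives general position.

Once $p_1,\dots,p_{d+1}$ have been chosen, only finitely many nonconstant affine functions $\psi$ take values in $\{0,1\}$ at all of them. We choose $p_{d+2}$ so that it also avoids the hyperplanes $\{\psi=0\}$ and $\{\psi=1\}$ for all these functions. Then no affine function maps $P$ onto $\{0,1\}$.
\end{proof}

We can now answer Question~\ref{q:main}.

\begin{theorem}\label{thm:main}
For all integers $d\ge2$ and $s$ with $d+2\le s\le2d$, there is a set of $s$ points affinely spanning $\R^d$ that is almost diameter-Ramsey but not diameter-Ramsey.
\end{theorem}

\begin{proof}
Take $P$ from Proposition~\ref{prop:family}. It affinely spans $\R^d$, so its circumradius is $1=\diam(P)/\sqrt2$. It is almost diameter-Ramsey by Theorem~\ref{thm:criterion}, and it is not diameter-Ramsey by Proposition~\ref{prop:obstruction}.
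\end{proof}

\begin{corollary}\label{cor:quad}
Let $P$ consist of four points on a circle, and let $\phi\le180^\circ$ be the largest central angle between two of them. Then $P$ is almost diameter-Ramsey if and only if $\phi\ge90^\circ$. If $\phi=90^\circ$ and the quadrilateral $P$ has no two parallel sides, then $P$ is not diameter-Ramsey.
\end{corollary}

\begin{proof}
No three points of a circle are collinear, so Theorem~\ref{thm:criterion} applies with $d=2$. The first statement follows because $\diam(P)=2\rho\sin(\phi/2)$. Two parallel lines covering $P$ would contain two points each, and would give two parallel sides. Hence the second statement follows from Proposition~\ref{prop:obstruction}.
\end{proof}

\begin{example}[A concrete quadrilateral]\label{ex:quad}
Let
\[
P=\left\{(1,0),\ \Bigl(\tfrac{\sqrt3}{2},\tfrac12\Bigr),\ \Bigl(\tfrac{\sqrt2}{2},\tfrac{\sqrt2}{2}\Bigr),\ (0,1)\right\}.
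\]
These are the points of the unit circle at angles $0^\circ,30^\circ,45^\circ,90^\circ$. Two chords are parallel exactly when their endpoint angles have the same sum modulo $360^\circ$. For the two pairs of opposite sides, the sums are $30^\circ,135^\circ$ and $75^\circ,90^\circ$. So no two sides are parallel.

By Corollary~\ref{cor:quad}, for every $r$ and every $\varepsilon>0$ there is a finite set $R$ with $\diam(R)<\sqrt2+\varepsilon$ and $R\to(P)_r$. However, for all sufficiently large $r$, no such set has diameter $\sqrt2$.
\end{example}

\section{Final remarks}

Question~\ref{q:main} thus has a negative answer in every dimension $d\ge2$. For the sets in Theorem~\ref{thm:criterion}, the ratio of circumradius to diameter decides the almost diameter-Ramsey property. At the critical ratio, the diameter-Ramsey property imposes a further condition on the affine dependences.

The bound $|P|\le2d$ is the limit of our method for sets in general position. A nonzero affine tuple has at least $|P|-d$ nonzero entries, so there are no swaps when $|P|>2d$. We do not know whether the formula in Theorem~\ref{thm:criterion} holds for every Ramsey set. Our construction also does not decide whether every cyclic quadrilateral with $\rho<\diam(P)/\sqrt2$ is diameter-Ramsey.

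\end{document}
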